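\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\0}{\varnothing}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tQ}{\mathsf{Q}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\case}[1]{\smallskip\noindent\underline{\emph{#1}}}

\title{DP-Coloring Planar Graphs with Four Colors and Defect One}
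\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A coloring has defect $d$ if each vertex is in conflict with at most $d$ of its neighbors. Cushing and Kierstead proved that planar graphs can be colored with defect $1$ from arbitrary lists of size $4$. For DP-coloring (also called correspondence coloring), the best known bound on the defect with four colors has been $2$. We prove that every planar graph is DP-$4$-colorable with defect $1$. Neither parameter can be lowered, so this settles the four-color case of a question of Anderson. The result extends to all graphs with no $K_5$-minor.
\end{abstract}

\section{Introduction}\label{sec:intro}

We work with finite graphs that have no loops or parallel edges. The indicator function of a set $S$ is denoted by $\one_S$, and we abbreviate $\one_{\{c\}}$ to $\one_c$. For an integer $n$, let $n^+ := \max\{n,0\}$.

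A vertex coloring is \emph{$d$-defective} if every vertex has at most $d$ neighbors of its own color. Cowen, Cowen, and Woodall \cite{CCW} showed that planar graphs have $2$-defective $3$-colorings, but not always $1$-defective ones. In the list setting, planar graphs are $5$-choosable by Thomassen's theorem \cite{Thom}, and Voigt \cite{Voigt} found one that is not $4$-choosable. Eaton and Hull \cite{EH} and \v{S}krekovski \cite{Skr} proved that lists of size $3$ suffice if defect $2$ is allowed. They asked whether lists of size $4$ suffice for defect $1$, and the answer came a decade later.

\begin{thm}[{Cushing--Kierstead \cite{CK}}]\label{thm:CK}
Every planar graph is $1$-defective $4$-choosable.
\end{thm}

Our subject is the same problem in the framework of DP-coloring, which is due to Dvo\v{r}\'ak and Postle \cite{DP}. Here each edge has its own rule for deciding which colors clash.

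\begin{definition}[Defective DP-coloring]
A \emph{$k$-fold cover} of a graph $G$ consists of pairwise disjoint $k$-element sets $L(v)$, $v \in V(G)$, and a matching between $L(u)$ and $L(v)$ for each edge $uv$. Matched colors are said to \emph{conflict}. A \emph{coloring} is a function $\phi$ with $\phi(v) \in L(v)$ for all $v$. An edge $uv$ is a \emph{conflict} of $\phi$ if $\phi(u)$ and $\phi(v)$ conflict. The graph $G$ is \emph{$d$-defective DP-$k$-colorable} if every $k$-fold cover of $G$ has a coloring in which each vertex is incident to at most $d$ conflicts.
\end{definition}

List coloring is the case in which the matchings pair up equal colors. Anderson \cite[Question 1.2]{And} asked for which pairs $(d,k)$ all planar graphs are $d$-defective DP-$k$-colorable. For $k \geq 5$ no defect is needed \cite{DP}, and for $k \leq 2$ no bounded defect is enough \cite{CCW}. The remaining cases cannot be read off from the list results. Indeed, Anderson constructed a planar graph that is not $3$-defective DP-$3$-colorable \cite[Theorem 1.3]{And}, although defect $2$ suffices for lists of size $3$.

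For $k = 4$, the known upper bounds come from edge decompositions. Cho, Choi, Kim, Park, Shan, and Zhu \cite{Cho} showed that every planar graph is the union of a $3$-degenerate graph and a graph of maximum degree at most $2$. Coloring the first part greedily gives defect $2$. Laso\'n, Bosek, Gutowski, and Przyby{\l}o \cite{LBGP} extended this decomposition to all graphs of arboricity at most $3$. For planar graphs, Xu and Zhu \cite{XZ} recently proved that the second part can be taken to be a disjoint union of paths with at most two edges each. This approach cannot reach defect $1$, because the icosahedron minus a matching is never $3$-degenerate.

There is also an algebraic proof of Theorem~\ref{thm:CK}: Grytczuk and Zhu \cite{GZ} showed that every planar graph $G$ has a matching $M$ such that $G - M$ has Alon--Tarsi number at most $4$. However, the Alon--Tarsi number does not bound the DP-chromatic number, as even cycles show. Thus the least defect for $k = 4$ was known only to be $1$ or $2$. We show that it is $1$.

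\begin{thm}\label{thm:main}
Every planar graph is $1$-defective DP-$4$-colorable.
\end{thm}

By the examples in \cite{Voigt} and \cite{CCW}, neither the defect nor the number of colors can be reduced. Theorem~\ref{thm:main} contains Theorem~\ref{thm:CK}, and our proof does not use it. The proof also allows a triangle to be precolored, which has the following consequence.

\begin{cor}\label{cor:K5}
Every graph with no $K_5$-minor is $1$-defective DP-$4$-colorable.
\end{cor}

We briefly describe the method. As in Thomassen's argument \cite{Thom}, we prove a stronger statement in which two adjacent vertices of the outer cycle are precolored and the other outer vertices have reduced resources. Each color of an outer vertex has its own allowance for conflicts; for earlier uses of such allowances, see \cite{CK,JKMX}. The inductive step colors a path along the outer cycle and deletes it. Paths of length two that cut across the graph need special care, and sometimes a vertex of degree three must be set aside and colored last. Both of these features also occur in the work of Dvo\v{r}\'ak, Lidick\'y, and Mohar \cite{DLM} and of Bernshteyn, Lee, and Smith-Roberge \cite{BLS}.

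The main difficulty is that a deleted vertex can afford one conflict, which any one of its many remaining neighbors may need. Fixing the beneficiary in advance loses too much. Instead, we put labels $0$ and $1$ on the edges of the outer cycle to record whether this conflict has been spent, and we let the induction choose the labels. A second difficulty is specific to DP-coloring: two adjacent vertices that are not in conflict may forbid the same color at a common neighbor. That neighbor can then use neither of their allowances. To keep the induction closed in spite of this, we prove three statements simultaneously, one for an ordinary instance and two for an instance that starts one allowance short.

\section{The inductive statement}\label{sec:statement}

From now on, all covers are $4$-fold. Enlarging the matchings only makes coloring harder, so we assume that they are perfect. Thus, if $uv$ is an edge, each color of $u$ conflicts with exactly one color of $v$, which we say it \emph{blocks}.

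A \emph{near-triangulation} is a $2$-connected plane graph whose bounded faces are triangles. Its vertices and edges that are not on the outer cycle are \emph{inner}. A triangle is \emph{separating} if there are vertices both inside and outside it.

A \emph{weight function} for a vertex $v$ is a map $w \colon L(v) \to \{0,1,2\}$. The intended meaning is that $v$ may receive the color $c$ if it ends up with fewer than $w(c)$ conflicts. We call $c$ \emph{usable} for $w$ if $w(c) \geq 1$, and \emph{full} if $w(c) = 2$. An outer vertex will have four weight functions $w^{ij}$, where $i,j \in \{0,1\}$ are the labels of the outer edges entering and leaving it.

\begin{definition}[Profiles]\label{def:profile}
A \emph{profile} for $v$ is a family $(w^{ij})_{i,j \in \{0,1\}}$ of weight functions of one of the following three types.
\begin{itemize}
\item Type $\tP(\mu)$, where $\mu \in L(v)$:
\[
w^{0j} = 2 - (2-j)\one_\mu, \qquad w^{10} = 0, \qquad w^{11} = w^{00}.
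\]
\item Type $\tQ(\mu,S)$, where $\mu \in L(v)$, $S \subseteq L(v) \setminus \{\mu\}$, and $|S| \leq 2$:
\[
w^{0j} = 2 - (2-j)\one_\mu, \qquad w^{1j} = w^{00} - \one_S.
\]
\item Type $\tR(\lambda,\rho,\theta)$, where $\lambda, \rho, \theta \in L(v)$ are not necessarily distinct:
\[
w^{0j} = \big(2 - \one_\lambda - (2-j)\one_\rho\big)^+, \qquad w^{1j} = \big(w^{0j} - \one_\theta\big)^+.
\]
\end{itemize}
\end{definition}

Table~\ref{table} lists the main examples. Type $\tP$ describes a vertex with one deleted neighbor, and type $\tR(\lambda,\rho,\lambda)$ describes a vertex with two. The other profiles arise when a part of the graph is cut off to be colored later.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|cccc}
profile & colors listed first & $w^{00}$ & $w^{01}$ & $w^{10}$ & $w^{11}$\\ \hline
$\tP(\mu)$ & $\mu$ & $0222$ & $1222$ & $0000$ & $0222$\\
$\tQ(\mu,S)$, $|S|=2$ & $\mu$, then $S$ & $0222$ & $1222$ & $0112$ & $0112$\\
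$\tR(\lambda,\rho,\lambda)$, $\lambda \neq \rho$ & $\lambda$, then $\rho$ & $1022$ & $1122$ & $0022$ & $0122$\\
$\tR(\lambda,\lambda,\lambda)$ & $\lambda$ & $0222$ & $0222$ & $0222$ & $0222$
\end{tabular}
\caption{The weights of the four colors in some profiles.}\label{table}
\end{table}

The next lemma is immediate from the formulas.

\begin{lemma}\label{lem:weights}
Every profile has the following properties.
\begin{enumerate}[label={\normalfont(W\arabic*)}]
\item\label{W1} $w^{1j} \leq w^{0j}$ and $w^{i0} \leq w^{i1}$.
\item\label{W2} Each of $w^{00}$ and $w^{11}$ has at least three usable colors, and $w^{00}$ has at least two full colors.
\item\label{W3} If the type is $\tQ$ or $\tR$, then $w^{10}$ has a full color. Moreover, it has at least three usable colors or at least two full colors.
\end{enumerate}
\end{lemma}

\begin{definition}[Instances and solutions]
An \emph{instance} consists of a near-triangulation $G$ with outer cycle $v_0 v_1 \ldots v_{k+1}$, where $k \geq 1$, a cover of $G$, and a profile $(w_s^{ij})$ for each $v_s$ with $1 \leq s \leq k$. The vertices $x := v_0$ and $y := v_{k+1}$ are the \emph{roots}. The edge $xy$ is never counted as a conflict. The instance is \emph{plain} if all its profiles have type $\tP$.

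A \emph{solution} is a coloring $\phi$ of $G$, together with a label $\epsilon_s \in \{0,1\}$ on each edge $v_sv_{s+1}$, $0 \leq s \leq k$, such that:
\begin{itemize}
\item every inner vertex has at most one conflict, and
\item for $1 \leq s \leq k$, the vertex $v_s$ has fewer than $w_s^{\epsilon_{s-1}\epsilon_s}(\phi(v_s))$ conflicts.
\end{itemize}
We call $\epsilon_0$ and $\epsilon_k$ the \emph{first} and the \emph{last} label. Given $i,j \in \{0,1\}$ and $B \subseteq L(y)$, the instance is \emph{$(i,j,B)$-solvable} if every choice of $\phi(x)$ and $\phi(y)$ extends to a solution with first label $i$ and last label $j$ in which $x$ has no conflict and $y$ has at most $\one_B(\phi(y))$ conflicts.
\end{definition}

By \ref{W1}, the last label of a solution can always be raised from $0$ to $1$. Next, a vertex of type $\tP$ cannot be entered with label $1$ and left with label $0$. So, in a plain instance, a solution with last label $0$ has all labels $0$. It remains a solution if all labels are changed to $1$. Therefore,
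\begin{equation}\label{eq:plain}
\text{a plain $(0,0,\0)$-solvable instance is also $(1,1,\0)$-solvable.}
\end{equation}

\begin{thm}\label{thm:inductive}
The following statements hold for every instance.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{a} It is $(0,0,\0)$-solvable.
\item\label{b} If it is not plain, then it is $(1,0,B)$-solvable for some $B$ with $|B| \leq 2$.
\item\label{c} It is $(1,1,\0)$-solvable, or it is $(1,0,B)$-solvable for some $B$ with $|B| \leq 1$.
\end{enumerate}
\end{thm}

Only part \ref{a} is needed for the results in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:K5} from Theorem~\ref{thm:inductive}]
Call a graph $G$ \emph{good} if the following holds for every cover of $G$ and every clique $T$ with $|T| \leq 3$. Each coloring of $T$ extends to $G$ so that, disregarding the edges within $T$, the vertices of $T$ have no conflicts and every other vertex has at most one. Spanning subgraphs of good graphs are good. Taking $T = \0$, we see that it suffices to prove that the graphs in question are good.

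Let $G$ be a plane triangulation, and suppose first that $T = \{x,y,z\}$ is its outer triangle and $|V(G)| \geq 4$. Then $G - z$ is a near-triangulation with outer cycle $x v_1 \ldots v_k y$, where $v_1, \ldots, v_k$ are the inner neighbors of $z$. Give $v_s$ the profile $\tP(\mu_s)$, where $\mu_s$ is blocked by the color of $z$. A solution provided by \ref{a} has all labels $0$. So no $v_s$ receives $\mu_s$, and we have the required extension. For general $T$, enlarge $T$ to a triangle, color the added vertices greedily without conflicts, and treat the two sides of the triangle separately. Hence triangulations are good. Since graphs on at most two vertices are trivially good, Theorem~\ref{thm:main} follows.

By Wagner's theorem \cite{Wagner}, \cite[Theorem 7.3.4]{Diestel}, every edge-maximal graph with no $K_5$-minor and at least four vertices can be built from plane triangulations and copies of a certain cubic graph on eight vertices by repeatedly pasting along triangles and edges. Cubic graphs are good, by greedy coloring. A graph obtained by pasting two good graphs along a triangle or an edge is good as well: color a part that contains $T$, and then extend the coloring of the common clique to the other part. This proves Corollary~\ref{cor:K5}.
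\end{proof}

\section{Proof of Theorem~\ref{thm:inductive}}\label{sec:proof}

\subsection{A counterexample and its fronts}

Assume that the theorem is false. Among the instances that violate it, let $\I$ be one whose graph $G$ has the fewest vertices. We use the notation $x = v_0, v_1, \ldots, v_{k+1} = y$ and $w_s^{ij}$ from Section~\ref{sec:statement}. Our first task is to describe the effect of coloring and deleting a part of an outer cycle.

\begin{definition}[Fronts]
Let $K$ be a near-triangulation that has an inner vertex, no separating triangle, and no chord of its outer cycle. A \emph{front} of $K$ is a subpath $Z = z_1 \ldots z_m$ of the outer cycle that misses at least two outer vertices, such that no inner vertex is adjacent to two nonconsecutive vertices of $Z$.
\end{definition}

Let $Z$ be a front of $K$, and let $u_0$ and $u_{\ell+1}$ be the outer vertices just before and just after it. The inner neighbors of each $z_h$ form a nonempty path, and the path of $z_h$ ends where the path of $z_{h+1}$ begins. These paths have no other common vertices, because $Z$ is a front and $K$ has no separating triangle. So their union is a path $u_1 \ldots u_\ell$. The graph $K - Z$ is a near-triangulation, and its outer cycle is obtained from that of $K$ by replacing $Z$ with $u_1 \ldots u_\ell$. Each edge $u_pu_{p+1}$, $0 \leq p \leq \ell$, forms a bounded face with exactly one vertex $z_h$, and we say that it \emph{belongs} to $z_h$. The edges that belong to a given $z_h$ are consecutive.

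When $Z$ is colored, each $u_p$ with $1 \leq p \leq \ell$ has an \emph{induced profile}:
\begin{itemize}
\item If $u_p$ has a single neighbor $z_h$ in $Z$, the profile is $\tP(\mu)$, where $\mu$ is blocked by $\phi(z_h)$.
\item If $u_p$ has two neighbors $z_h$ and $z_{h+1}$ in $Z$, the profile is $\tR(\lambda,\rho,\lambda)$, where $\lambda$ is blocked by $\phi(z_h)$ and $\rho$ is blocked by $\phi(z_{h+1})$.
\end{itemize}

\begin{claim}\label{claim:labels}
Let $Z$ be a colored front and let $0 \leq r \leq \ell$. Suppose that $u_1, \ldots, u_r$ are colored and the edges $u_0u_1, \ldots, u_ru_{r+1}$ are labeled. Suppose also that each $u_p$, $1 \leq p \leq r$, obeys its induced profile when its conflicts with $Z$ are disregarded. Then:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{l1} Each of $u_1, \ldots, u_r$ has at most one conflict, including those with $Z$.
\item\label{l2} The labels of the edges that belong to $z_h$ are nondecreasing along the path.
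\item\label{l3} Let $e$ be a labeled edge that belongs to $z_h$. If $e$ has label $0$, then $z_h$ has no conflict with those of $u_1, \ldots, u_r$ that precede $e$. If $e$ has label $1$, then $z_h$ has no conflict with those that follow $e$.
\item\label{l4} Each $z_h$ is in conflict with at most one of $u_1, \ldots, u_r$.
\end{enumerate}
\end{claim}

\begin{proof}
In an induced profile, a color blocked by $n$ vertices of $Z$ has weight at most $(2-n)^+$. This gives \ref{l1}. Two consecutive edges that belong to $z_h$ meet at a vertex of type $\tP$, which gives \ref{l2}.

Suppose that $u_p$ is in conflict with $z_h$. If $u_p$ has type $\tP$, then it is entered with label $0$ and left with label $1$. If $z_h$ is the first of its two neighbors in $Z$, then it is entered with label $0$. If $z_h$ is the second, then it is left with label $1$. In all cases, the edge entering $u_p$ has label $0$ if it belongs to $z_h$, and the edge leaving $u_p$ has label $1$ if it belongs to $z_h$. Together with \ref{l2}, this proves \ref{l3}. Finally, \ref{l4} follows by applying \ref{l3} to an edge between two supposed conflicting neighbors of $z_h$.
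\end{proof}

\begin{claim}\label{claim:fill}
Let $K$ have outer cycle $x' z_1 \ldots z_m y'$, where $Z = z_1 \ldots z_m$ is a front of $K$ and $|V(K - Z)| < |V(G)|$. Count only conflicts on inner edges of $K$. Then every coloring of the outer cycle extends to $K$ so that each vertex has at most one conflict, and so that any one prescribed condition from the following list holds:
\begin{enumerate}[label={\normalfont(F\arabic*)}]
\item\label{F1} $x'$, $y'$, and $z_m$ have no conflicts;
\item\label{F2} $x'$, $y'$, and $z_1$ have no conflicts;
\item\label{F3} $x'$, $z_1$, and $z_m$ have no conflicts.
\end{enumerate}
\end{claim}

\begin{proof}
With roots $x'$, $y'$ and the induced profiles, $K - Z$ is an instance that satisfies Theorem~\ref{thm:inductive}. Take a solution given by \ref{a}. Its last edge belongs to $z_m$ and has label $0$, so Claim~\ref{claim:labels} yields \ref{F1}. Condition \ref{F2} is \ref{F1} for the mirror image of $K$, in which the front is read in the opposite direction.

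If $m = 1$, then \ref{F3} follows from \ref{F1}. If $m \geq 2$, then the instance is not plain, and we take a solution given by \ref{b}. Its first edge belongs to $z_1$ and has label $1$, its last edge belongs to $z_m$ and has label $0$, and $y'$ has at most one conflict. Claim~\ref{claim:labels} now yields \ref{F3}.
\end{proof}

\begin{claim}\label{claim:triangle}
$G$ has no separating triangle.
\end{claim}

\begin{proof}
Otherwise, choose a separating triangle $T$ with as few vertices inside it as possible. Deleting these vertices gives a smaller instance with the same profiles. Any solution of it extends to the inside of $T$ with no new conflicts at the vertices of $T$, by \ref{F1} with $m = 1$. So $\I$ inherits \ref{a}--\ref{c} from the smaller instance, a contradiction.
\end{proof}

\begin{claim}\label{claim:k}
$k \geq 2$.
\end{claim}

\begin{proof}
Suppose that $k = 1$. By \ref{F1} with $m = 1$, every coloring of the outer triangle extends to the inner vertices, if there are any, with no new conflicts on the triangle. So we only have to color $v_1$. By \ref{W2}, each of $w_1^{00}$ and $w_1^{11}$ has a usable color that is blocked by neither root. This proves \ref{a} and \ref{c}.

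If $w_1^{10}$ has three usable colors, the same argument proves \ref{b} with $B = \0$. Otherwise, for $\I$ not plain, $w_1^{10}$ has two full colors by \ref{W3}. Let $B$ consist of the two colors of $y$ that block them, and give $v_1$ a full color not blocked by $\phi(x)$. A conflict with $y$ can occur only if $\phi(y) \in B$, so \ref{b} holds. Thus $\I$ is not a counterexample.
\end{proof}

\subsection{Chords}

\begin{claim}\label{claim:chord}
The outer cycle of $G$ has no chord.
\end{claim}

\begin{proof}
Suppose that $v_sv_t$ is a chord, with $s < t$. It splits $\I$ into two smaller instances with inherited profiles. The instance $\I_1$ has outer cycle $v_0 \ldots v_s v_t \ldots v_{k+1}$ and roots $x$, $y$. The instance $\I_2$ has outer cycle $v_s \ldots v_t$ and roots $v_s$, $v_t$.

We shall extend a solution of $\I_1$ by a solution of $\I_2$ that has the same colors on $v_s$ and $v_t$, and whose first label equals the label of the chord. If the chord has label $0$, we always use \ref{a} for $\I_2$. This creates no new conflicts at $v_s$ or $v_t$, and both $v_sv_{s+1}$ and $v_{t-1}v_t$ receive label $0$.

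For chords with label $1$, we use the following observation. Suppose that $t \leq k$ and that $\I_2$ is $(1,0,B)$-solvable. Let $\I_1'$ be obtained from $\I_1$ by giving $v_t$ a profile $\tilde w$ such that
\begin{equation}\label{eq:pay}
\tilde w^{0j} \leq w_t^{0j} \qquad \text{and} \qquad \tilde w^{1j} \leq \big(w_t^{0j} - \one_B\big)^+ \qquad \text{for } j \in \{0,1\}.
\end{equation}
Then every solution of $\I_1'$ extends to a solution of $\I$ with the same first and last labels and with no new conflicts at $x$ or $y$. Indeed, in the extension $v_t$ is entered with label $0$. It gains a conflict only if the chord has label $1$ and $\phi(v_t) \in B$, and then \eqref{eq:pay} leaves room for that conflict.

We now distinguish two cases according to \ref{c} for $\I_2$.

\case{Case $1$:} $\I_2$ is $(1,0,\{\xi\})$-solvable for some $\xi \in L(v_t)$.

Suppose first that $t \leq k$. If $v_t$ has type $\tR(\lambda,\rho,\theta)$, change it to $\tR(\lambda,\rho,\xi)$. If it has type $\tP(\mu)$ or $\tQ(\mu,S)$, change it to $\tR(\mu,\mu,\xi)$. Then \eqref{eq:pay} holds and $\I_1'$ is not plain, so $\I$ inherits \ref{a}--\ref{c} from $\I_1'$.

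Now suppose that $t = k+1$, so the chord is the last edge of $\I_1$. If $\I_1$ is $(i,0,B)$-solvable, then so is $\I$. If $\I_1$ is $(1,1,\0)$-solvable, then $\I$ is $(1,0,\{\xi\})$-solvable. Hence \ref{a} and \ref{c} for $\I_1$ show that $\I$ satisfies \ref{a} and is $(1,0,B)$-solvable with $|B| \leq 1$. This gives \ref{b} and \ref{c}.

\case{Case $2$:} $\I_2$ is $(1,1,\0)$-solvable.

Here every solution of $\I_1$ extends to one of $\I$ with the same first and last labels and no new conflicts at $x$ or $y$. So $\I$ satisfies \ref{a} and \ref{c}. It also satisfies \ref{b}, except possibly when $\I_1$ is plain and $\I_2$ is not. In that situation, $\I_2$ is $(1,0,B)$-solvable with $|B| \leq 2$. If $t = k+1$, then $\I$ is $(1,0,B)$-solvable, since $\I_1$ is $(1,1,\0)$-solvable by \eqref{eq:plain}. If $t \leq k$, change the profile $\tP(\mu)$ of $v_t$ to $\tQ(\mu, B \setminus \{\mu\})$. Then \eqref{eq:pay} holds and $\I_1'$ is not plain, so $\I$ inherits \ref{b} from $\I_1'$.

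\smallskip

In both cases $\I$ satisfies the theorem, a contradiction.
\end{proof}

It follows from Claims~\ref{claim:k} and \ref{claim:chord} that $G$ has an inner vertex.

\subsection{Coloring along the outer cycle}

We try to build a solution with a prescribed first label $i$ by coloring consecutive outer vertices. The process begins with a \emph{start}, which consists of $i$, an index $f$, a color $c_f \in L(v_f)$, and a number $\sigma \in \{0,1\}$. There are three kinds of starts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $i$ is arbitrary, $f = 1$, the color $c_1$ is full for $w_1^{i0}$, and $\sigma = 0$.
\item\label{S2} $i = 1$, $f = 1$, the color $c_1$ is usable for $w_1^{10}$, and $\sigma = 1$.
\item\label{S3} $i = 1$, $2 \leq f \leq k$, the vertices $v_1, \ldots, v_{f-1}$ have type $\tP$, the color $c_f$ is full for $w_f^{10}$, and $\sigma = 1$.
\end{enumerate}
A start of kind \ref{S1} or \ref{S2} \emph{admits} the colors of $x$ that do not conflict with $c_1$. A start of kind \ref{S3} admits all colors of $x$. Fix a start. We consider only colorings in which it admits $\phi(x)$.

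Let $b$ be the least index greater than $f$ for which at least one of the following holds:
\begin{itemize}
\item $b = k+1$;
\item $v_b$ has type $\tP$ or $\tQ$;
\item some inner vertex is adjacent to $v_b$ and to a vertex $v_a$ with $f \leq a \leq b-2$.
\end{itemize}
Thus $v_{f+1}, \ldots, v_{b-1}$ have type $\tR$, and no inner vertex is adjacent to two nonconsecutive vertices of the path $v_f \ldots v_{b-1}$. For $s = f+1, \ldots, b-1$ in turn, use \ref{W2} to choose a color $c_s$ that is full for $w_s^{00}$ and does not conflict with $c_{s-1}$. Let $\xi \in L(v_b)$ be the color blocked by $c_{b-1}$. Unless we say otherwise, $v_s$ receives the color $c_s$ for $f \leq s < b$, the edges of $v_0 \ldots v_f$ receive label $i$, and the edges of $v_f \ldots v_b$ receive label $0$.

For starts of kind \ref{S1} and \ref{S2}, let $G^+ := G$ and $Z_a := v_f \ldots v_a$, where $f \leq a < b$. For a start of kind \ref{S3}, obtain $G^+$ from $G$ by drawing a new vertex $z$ in the outer face and joining it to $x, v_1, \ldots, v_f$, so that the outer cycle becomes $x z v_f \ldots v_k y$. Give $z$ a color that blocks $\mu_s$ at $v_s$ for $1 \leq s < f$, where $\tP(\mu_s)$ is the profile of $v_s$. Conflicts on $xz$ and $zv_f$ are ignored. In this case, let $Z_a := z v_f \ldots v_a$.

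By Claims~\ref{claim:triangle} and \ref{claim:chord}, $G^+$ has no separating triangle and its outer cycle has no chord. The only inner neighbor of $z$ with another neighbor in $Z_{b-1}$ is $v_{f-1}$, and that neighbor is $v_f$. So, by the choice of $b$, each $Z_a$ is a front of $G^+$.

With the above colors and labels, the profiles of $v_1, \ldots, v_{b-1}$ are obeyed provided that
\begin{equation}\label{eq:goal}
\parbox{0.82\textwidth}{each of $v_1, \ldots, v_{b-1}$ has at most one conflict, and, if $\sigma = 1$, the first vertex of $Z_{b-1}$ has none.}
\end{equation}
Indeed, the colors $c_s$ are full, except possibly for $c_1$ in \ref{S2}. In \ref{S3}, the absence of conflicts at $z$ means that no $v_s$ with $s < f$ receives $\mu_s$.

If $v_b$ receives the color $\xi$, we shall sometimes give $v_{b-1}$ a \emph{substitute color} in place of $c_{b-1}$. When $b - 1 > f$, this is a color usable for $w_{b-1}^{00}$ that conflicts with neither $c_{b-2}$ nor $\xi$; it exists by \ref{W2}. When $b - 1 = f \geq 2$, it is a color other than $c_f$ that is usable for $w_f^{10}$; it exists by \ref{W3}, and it does not conflict with $\xi$. A vertex with a substitute color must be kept free of conflicts.

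\begin{claim}\label{claim:end}
Suppose that $b = k+1$. Then every choice of an admitted color of $x$ and a color of $y$ extends to a solution of $\I$ with first label $i$ and last label $0$ in which $x$ has no conflict. Moreover, $y$ has no conflict unless $\sigma = 1$ and $\phi(y) = \xi$, in which case it has at most one.
\end{claim}

\begin{proof}
We apply Claim~\ref{claim:fill} to $G^+$ and the front $Z_k$. If $\phi(y) \neq \xi$, use \ref{F2}. If $\phi(y) = \xi$, give $v_k$ a substitute color, which is defined since $k \geq 2$. Then use \ref{F1} if $\sigma = 0$, and \ref{F3} if $\sigma = 1$. In each case the edges of the path $v_f \ldots v_k y$ are not conflicts, \eqref{eq:goal} holds, and $v_k$ has no conflict if it has a substitute color.
\end{proof}

\subsection{Stopping before the second root}

\begin{claim}\label{claim:stop}
Suppose that $b \leq k$. Then there is an instance $\I'$ with roots $x$, $y$ on a proper subgraph of $G$ that is not plain and has the following property. The coloring in every solution of $\I'$ with first label $\sigma$ and an admitted color on $x$ extends to a solution of $\I$ with first label $i$, with the same last label, and with no new conflicts at $x$ or $y$.
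\end{claim}

\begin{proof}
We begin with the part of the construction that is common to all cases. We shall choose an index $a$ with $f \leq a < b$ and consider the front $Z_a$ of $G^+$. Let $u_1 \ldots u_\ell$ be the path of its inner neighbors, with $u_0 = x$. The graph $G'$ of $\I'$ is the part of $G$ bounded by a cycle
\[
x \, u_1 \ldots u_r \, v_b \ldots v_k \, y,
\]
where $u_r$ is a common neighbor of $v_a$ and $v_b$. Unless we say otherwise, $u_1, \ldots, u_r$ have their induced profiles and $v_b, \ldots, v_k$ keep their profiles. The vertex $v_b$ will have type $\tR$ in $\I'$, so $\I'$ is not plain.

Consider a solution of $\I'$ as in the statement. We keep its labels on $v_b \ldots v_{k+1}$. The label of $u_rv_b$ is denoted by $\eta$. We apply Claim~\ref{claim:labels} to the vertices among $u_1, \ldots, u_r$ that have induced profiles, regarding $\eta$ as the label of $u_ru_{r+1}$. It shows that each of these vertices has at most one conflict, and that each vertex of $Z_a$ is in conflict with at most one of them. If $\sigma = 1$, then the first vertex of $Z_a$ is in conflict with none of them. We also have:
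\begin{equation}\label{eq:spare}
\parbox{0.82\textwidth}{if an edge $e$ that belongs to $v_a$ has label $0$, then $v_a$ has no conflict with the vertices $u_p$ preceding $e$, and \eqref{eq:goal} allows $v_a$ to have one conflict.}
\end{equation}
The first assertion is Claim~\ref{claim:labels}\ref{l3}. The second could fail only if $\sigma = 1$ and $v_a$ is the first vertex of $Z_a$. But then all labeled edges that belong to $v_a$ have label $1$, by Claim~\ref{claim:labels}\ref{l2}.

By Claim~\ref{claim:chord}, the only neighbor of $v_f, \ldots, v_{b-1}$ among $v_b, \ldots, v_{k+1}$ is $v_b$, which is adjacent only to $v_{b-1}$. The root $x$ gains no conflict, since its color is admitted. It remains to color the vertices outside $G' \cup Z_a$ and to check the conditions at $v_a$, $u_r$, and $v_b$.

\case{Case $1$:} $v_b$ has type $\tP(\mu)$ or $\tQ(\mu,S)$.

Let $a := b-1$ and $r := \ell$, so that $G' = G^+ - Z_{b-1}$. Give $v_b$ the profile $\tR(\xi,\mu,\xi)$. In $\I$, the vertex $v_b$ is entered with label $0$. Its new weights are at most $(w_b^{0j} - \one_\xi)^+$, where $j$ is the label leaving it. So $v_b$ can afford the conflict with $v_{b-1}$ that arises when $\phi(v_b) = \xi$. The color $\xi$ is usable in $\I'$ only if $\eta = 0$, and then $v_{b-1}$ can afford this conflict by \eqref{eq:spare}. We have obtained a solution of $\I$.

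\smallskip

In the remaining cases, $v_b$ has type $\tR(\lambda,\rho,\theta)$. By the definition of $b$, some inner vertex $q$ of $G$ is adjacent to $v_b$ and to a vertex $v_a$ with $f \leq a \leq b-2$. Fix such a vertex $q$, and take the largest such $a$. Define $r$ by $u_r = q$. Let $K$ be the part of $G$ bounded by the cycle $q v_a \ldots v_b$. Then $G'$ is obtained from $G^+$ by deleting $Z_{b-1}$ and the inner vertices of $K$.

\case{Case $2$:} $q$ is not adjacent to $v_{b-1}$.

The outer cycle of $K$ has length at least $4$ and no chord. Hence $K$ has an inner vertex, and $v_a \ldots v_{b-1}$ is a front of $K$. We shall apply Claim~\ref{claim:fill} to this front, with $x' = q$ and $y' = v_b$.

Give $v_b$ the profile $\tR(\lambda,\rho,\xi)$ in $\I'$. If $\phi(v_b) \neq \xi$, use \ref{F2}. This creates no new conflicts at $v_a$, $q$, or $v_b$.

If $\phi(v_b) = \xi$, give $v_{b-1}$ a substitute color. When $\eta = 0$, use \ref{F1}. Of the vertices $v_a$, $q$, $v_b$, only $v_a$ may gain a conflict, and it can afford one by \eqref{eq:spare}. When $\eta = 1$, use \ref{F3}. Now only $v_b$ may gain a conflict. It can afford one, because it has fewer than $w_b^{0j}(\xi) - 1$ conflicts in $G'$, where $j$ is the label leaving it. In both situations $v_{b-1}$ has no conflict, so we have a solution of $\I$.

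\case{Case $3$:} $q$ is adjacent to $t := v_{b-1}$.

By the choice of $b$, we have $a = b-2$, and $v_a$ is the only neighbor of $q$ in $Z_a$. In particular, the edge entering $q$ belongs to $v_a$. By Claim~\ref{claim:triangle}, the neighbors of $t$ are exactly $v_a$, $q$, and $v_b$. So $t$ is the only vertex left to color, and it has type $\tR(\lambda',\rho',\theta')$ for some $\lambda', \rho', \theta'$.

The vertex $v_b$ keeps its profile. By \ref{W1}, it still obeys this profile in $\I$ when it is entered with label $0$, unless it gains a conflict. Let $\mu \in L(q)$ be the color blocked by $c_a$. We shall give $q$ a profile whose weights are at most $2 - \one_\mu$, and in which $\mu$ is usable only when $q$ is entered with label $0$. Then $q$ can afford a possible conflict with $v_a$, and so can $v_a$, by \eqref{eq:spare}.

\case{Subcase $3.1$:} $\lambda' = \rho'$.

In this subcase $w_{b-1}^{00}$ has three full colors. Name them $\alpha$, $\beta$, $\gamma$ so that $c_a$ blocks neither $\alpha$ nor $\beta$. Let $S$ consist of the two colors of $q$ that block $\alpha$ and $\beta$. If $\mu \notin S$, give $q$ the profile $\tQ(\mu,S)$. If $S = \{\mu,\nu\}$, give it the profile $\tR(\mu,\mu,\nu)$. Either way, a color in $S$ is usable only if it differs from $\mu$, and it has weight at most $1$ when $q$ is entered with label $1$.

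If $\alpha$ or $\beta$ is blocked by neither $\phi(q)$ nor $\phi(v_b)$, we give it to $t$. Otherwise, we may assume that $\phi(q)$ blocks $\alpha$ and $\phi(v_b)$ blocks $\beta$. Then $\phi(q) \in S$, so $q$ is not in conflict with $v_a$.
\begin{itemize}
\item If $q$ is entered with label $0$, color $t$ with $\gamma$. The only possible new conflict is $v_at$, which $v_a$ can afford by \eqref{eq:spare}.
\item If $q$ is entered with label $1$, then $q$ has no conflict so far. Color $t$ with $\alpha$. The only new conflict is $qt$.
\end{itemize}
Since $\alpha$ and $\gamma$ are full, $t$ can afford its conflict in both situations.

\case{Subcase $3.2$:} $\lambda' \neq \rho'$.

By \ref{W2}, there are distinct colors $\alpha, \beta \in L(t)$ not blocked by $c_a$ such that $\alpha$ is full and $\beta$ is usable for $w_{b-1}^{00}$. Choose $\tau \in \{\alpha,\beta\}$ that is not blocked by the color $\theta$ of $v_b$. Let $\kappa \in L(q)$ be the color that blocks $\tau$, and give $q$ the profile $\tR(\mu,\kappa,\mu)$. There are three possibilities.
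\begin{itemize}
\item $\phi(v_b) \neq \theta$. Then the weight of $\phi(v_b)$ does not depend on the label entering $v_b$, and we give the edge $tv_b$ label $1$ instead of $0$. All four colors of $t$ are usable for $w_{b-1}^{01}$, so one of them is blocked by none of the three neighbors of $t$. We give it to $t$.
\item $\phi(v_b) = \theta$ and $\phi(q) \neq \kappa$. We color $t$ with $\tau$, which creates no conflict.
\item $\phi(v_b) = \theta$ and $\phi(q) = \kappa$. As $\kappa$ is usable at $q$, we have $\kappa \neq \mu$ and $\eta = 1$, and the weight of $\kappa$ is $1$. Thus $q$ has no conflict so far. Also, $v_b$ has fewer than $w_b^{0j}(\theta) - 1$ conflicts, where $j$ is the label leaving it. So each of $q$ and $v_b$ can afford one more conflict in $\I$. We color $t$ with the full color $\alpha$. Since $\kappa$ and $\theta$ block different colors of $t$, this creates at most one conflict.
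\end{itemize}
In every case we have obtained the required solution of $\I$.
\end{proof}

\subsection{The contradiction}

We can now verify that $\I$ satisfies Theorem~\ref{thm:inductive}. First consider a start of kind \ref{S1}. If $b = k+1$, we apply Claim~\ref{claim:end}. Otherwise, we apply Claim~\ref{claim:stop} together with \ref{a} for $\I'$. In either case,
\begin{equation}\label{eq:easy}
\parbox{0.82\textwidth}{every color of $x$ admitted by a start of kind \ref{S1}, together with any color of $y$, extends to a solution with first label $i$, last label $0$, and no conflicts at the roots.}
\end{equation}
Since $w_1^{00}$ has two full colors, every color of $x$ is admitted by a start of kind \ref{S1} with $i = 0$. This proves \ref{a}. If $\I$ is plain, then \ref{b} is vacuous and \ref{c} follows from \eqref{eq:plain}.

Suppose that $\I$ is not plain, and let $v_f$ be the first vertex whose type is not $\tP$. By \ref{W3}, $w_f^{10}$ has a full color $\alpha$ and a usable color $\beta \neq \alpha$. If $f \geq 2$, fix the start of kind \ref{S3} with $c_f = \alpha$. If $f = 1$, then \eqref{eq:easy}, with $i = 1$ and $c_1 = \alpha$, covers every color of $x$ except the one that blocks $\alpha$. That color is admitted by the start of kind \ref{S2} with $c_1 = \beta$, and we fix this start. In both cases we have a single start with $i = \sigma = 1$ such that every color of $x$ is either admitted by it or covered by \eqref{eq:easy} with $i = 1$.

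If $b = k+1$ for this start, then Claim~\ref{claim:end} shows that $\I$ is $(1,0,\{\xi\})$-solvable, which gives \ref{b} and \ref{c}. If $b \leq k$, let $\I'$ be the instance from Claim~\ref{claim:stop}. Whenever $\I'$ is $(1,j,B)$-solvable, so is $\I$: for the admitted colors of $x$ we use Claim~\ref{claim:stop}, and for the remaining color, if there is one, we use \eqref{eq:easy} and raise the last label if necessary. The instance $\I'$ is smaller than $\I$ and is not plain, so $\I$ inherits \ref{b} and \ref{c} from it.

Hence $\I$ is not a counterexample, and Theorem~\ref{thm:inductive} is proved. \qed

\begin{thebibliography}{CCKPSZ22}

\bibitem[And24]{And} J. Anderson, \emph{Defective correspondence coloring of planar graphs}, arXiv:2411.15336.

\bibitem[BLS26]{BLS} A. Bernshteyn, E. Lee, and E. Smith-Roberge, \emph{Weak degeneracy of planar graphs}, J. Graph Theory (2026), published online.

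\bibitem[CCKPSZ22]{Cho} E.-K. Cho, I. Choi, R. Kim, B. Park, T. Shan, and X. Zhu, \emph{Decomposing planar graphs into graphs with degree restrictions}, J. Graph Theory \textbf{101} (2022), 165--181.

\bibitem[CCW86]{CCW} L. J. Cowen, R. H. Cowen, and D. R. Woodall, \emph{Defective colorings of graphs in surfaces: partitions into subgraphs of bounded valency}, J. Graph Theory \textbf{10} (1986), 187--195.

\bibitem[CK10]{CK} W. Cushing and H. A. Kierstead, \emph{Planar graphs are $1$-relaxed, $4$-choosable}, European J. Combin. \textbf{31} (2010), 1385--1397.

\bibitem[Die17]{Diestel} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem[DLM17]{DLM} Z. Dvo\v{r}\'ak, B. Lidick\'y, and B. Mohar, \emph{$5$-choosability of graphs with crossings far apart}, J. Combin. Theory Ser. B \textbf{123} (2017), 54--96.

\bibitem[DP18]{DP} Z. Dvo\v{r}\'ak and L. Postle, \emph{Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths $4$ to $8$}, J. Combin. Theory Ser. B \textbf{129} (2018), 38--54.

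\bibitem[EH99]{EH} N. Eaton and T. Hull, \emph{Defective list colorings of planar graphs}, Bull. Inst. Combin. Appl. \textbf{25} (1999), 79--87.

\bibitem[GZ20]{GZ} J. Grytczuk and X. Zhu, \emph{The Alon--Tarsi number of a planar graph minus a matching}, J. Combin. Theory Ser. B \textbf{145} (2020), 511--520.

\bibitem[JKMX22]{JKMX} Y. Jing, A. Kostochka, F. Ma, and J. Xu, \emph{Defective DP-colorings of sparse simple graphs}, Discrete Math. \textbf{345} (2022).

\bibitem[LBGP26]{LBGP} M. Laso\'n, B. Bosek, G. Gutowski, and J. Przyby{\l}o, \emph{Arboricity nearly bounds degeneracy}, arXiv:2608.15701.

\bibitem[\v{S}kr99]{Skr} R. \v{S}krekovski, \emph{List improper colourings of planar graphs}, Combin. Probab. Comput. \textbf{8} (1999), 293--299.

\bibitem[Tho94]{Thom} C. Thomassen, \emph{Every planar graph is $5$-choosable}, J. Combin. Theory Ser. B \textbf{62} (1994), 180--181.

\bibitem[Voi93]{Voigt} M. Voigt, \emph{List colourings of planar graphs}, Discrete Math. \textbf{120} (1993), 215--219.

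\bibitem[Wag37]{Wagner} K. Wagner, \emph{\"Uber eine Eigenschaft der ebenen Komplexe}, Math. Ann. \textbf{114} (1937), 570--590.

\bibitem[XZ26]{XZ} X. Xu and X. Zhu, \emph{Decomposing a planar graph into vertex-disjoint paths of length at most two and a $3$-degenerate graph}, arXiv:2612.43792.

\end{thebibliography}

\end{document}
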